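# Sharp L^q thresholds for multifractal products of stationary fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the threshold for $L^q$ convergence of multifractal products of a stationary random field, for every real $q\ge1$ and in every dimension. The only dependence hypothesis is a summable rate in the law of large numbers, and it follows from decay of two-point covariances. The same hypothesis restricted to cubes is necessary. For superpositions of Lévy-driven Ornstein–Uhlenbeck processes we obtain a necessary and sufficient condition, including the critical case and weights of infinite variance.

## 1. Setting and earlier results

Fix $d\ge1$ and a real $b>1$. Let $\Lambda$ be a jointly measurable, strictly stationary, nonnegative random field on $\mathbb R^d$. Write $W=\Lambda(0)$ and assume $EW=1$. Let $\Lambda_0,\Lambda_1,\dots$ be independent copies of $\Lambda$, let $U=[0,1)^d$, and put
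$$Q_n(x)=\prod_{i=0}^{n-1}\Lambda_i(b^ix),\qquad Z_n(B)=\int_BQ_n(x)\,dx,\qquad Z_n=Z_n(U).$$
For bounded Borel $B$, the martingale $Z_n(B)$ has an almost sure limit $Z(B)$. Write $Z=Z(U)$. By stationarity, $L^q$ convergence of $Z_n$ implies that of every $Z_n(B)$. The cumulative process of [DL] is $A_n(t)=Z_{n+1}([0,t])$. Set
$$H=d\log b,\qquad m_q=EW^q,\qquad h_1=E\,W\log W,\qquad h_q=\frac{\log m_q}{q-1}\quad(q>1).$$

For independent cascades on a tree, Kahane and Peyrière [KP] proved that $L^q$ convergence is equivalent to $h_q<H$. The best general results I know for stationary products are the following.

* Mannersalo, Norros and Riedi [MNR] introduced the model and gave criteria for $L^2$ convergence.

* Denisov and Leonenko [DL, Theorem 2] treat $d=1$ and **integer** $q\ge2$. They prove $L^q$ convergence when $h_q<H$, under three assumptions on the $q$-point function
$$\rho(u_1,\dots,u_{q-1})=E\,\Lambda(0)\Lambda(u_1)\cdots\Lambda(u_1+\dots+u_{q-1}).$$
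It must be nonincreasing in each variable, satisfy a mixing condition, and satisfy
$$\sum_n\big(\rho(b^n,\dots,b^n)-1\big)<\infty.\tag{1.1}$$

* Donhauzer and Olenko [DO] allow any $d$ and real $q\ge2$, under multipoint monotonicity and summability assumptions. They require $m_q<b^d$, whereas $h_q<H$ means $m_q<b^{d(q-1)}$. The 2026 spherical version [D] has a restriction of the same form.

The Kahane–Peyrière conditions are known to suffice in several settings with more structure. These include Gaussian chaos [K], and products with independence or cascade-like decorrelation between distant regions ([BaM], [BM], [LQT, Proposition A]). Rhodes, Sohier and Vargas [RSV] treat a continuous-scale, log-infinitely divisible model with finite second moment and decaying covariance. They prove non-degeneracy under the entropy condition, and necessity of the non-strict moment inequality.

## 2. Results

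For $q\ge1$ and a probability density $f$ on $\mathbb R^d$, put
$$\varphi_q(y)=(y-1)^2(y+1)^{q-2},\qquad Y_f=\int f\Lambda,\qquad Y_\ell=\ell^{-d}\int_{\ell U}\Lambda,$$
$$\omega_q(v)=\sup_{f\le1/v}E\varphi_q(Y_f),\qquad c_q(\ell)=E\varphi_q(Y_\ell).$$
We use three conditions:
$$(\mathrm D_q)\quad\sum_n\omega_q(2^n)<\infty,\qquad\qquad(\mathrm C_q)\quad\sum_nc_q(2^n)<\infty,$$
$$(\mathrm L_q)\quad\sum_n\ \sup_{|x|\le2^{-n}}E\big(\Lambda(x)^{q/2}-W^{q/2}\big)^2<\infty.$$
Condition $(\mathrm D_q)$ concerns all spread-out averages. It implies $(\mathrm C_q)$, which concerns averages over cubes. For $q>1$, identity (4.2) below shows that $(\mathrm L_q)$ is equivalent to the local hypothesis of [DL, Theorem 3].

**Theorem 1.** Let $q\ge1$ be real.

**(a)** If $h_q<H$ and $(\mathrm D_q)$ holds, then $Z_n\to Z$ in $L^q$.

**(b)** If $Z_n$ converges in $L^q$, then $h_q\le H$ and $(\mathrm C_q)$ holds. For $q=1$ it is enough to assume $P(Z>0)>0$.

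**(c)** If, in (b), $(\mathrm L_q)$ holds and $P(W\in\{0,b^d\})<1$, then $h_q<H$.

Two-point information is enough to verify $(\mathrm D_q)$. For a function $F$, let
$$K_F(r)=\sup_{|x|\ge r}\operatorname{Cov}\big(F(W),F(\Lambda(x))\big)^+ ,$$
and write $K_s$ when $F(y)=y^s$.

**Theorem 2.** Each of the following implies $(\mathrm D_q)$.

1. $1\le q\le2$, $m_2<\infty$ and $\sum_nK_1(2^n)<\infty$. If $W$ is bounded, this works for all $q\ge1$.
2. $q>2$, $m_q<\infty$ and $\sum_n\big(K_1(2^n)+K_{q/2}(2^n)\big)<\infty$.
3. $q\ge2$, $EW^q\log^+W<\infty$ and $K_1(r)=O(r^{-\alpha})$ for some $\alpha>0$.
4. $q\ge1$, $EW^q\log^+W<\infty$, and there are $C,\alpha,\beta>0$ with $K_{\min(\cdot,T)}(r)\le CT^\beta r^{-\alpha}$ for all $T,r\ge1$.

For example, suppose $W$ has all moments and the covariance of $\Lambda$ decays like some power, however small. Then for every real $q\ge1$, $L^q$ convergence holds if $h_q<H$ and fails if $h_q>H$.

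In natural classes, the necessary and the sufficient conditions coincide.

**Theorem 3.** **(a)** Let $d=1$ and let $q\ge2$ be an integer. Suppose $m_q<\infty$ and $\rho$ is nonincreasing in each variable. Then $(\mathrm C_q)$, $(\mathrm D_q)$ and (1.1) are equivalent.

**(b)** Let $W$ be bounded, and let $\operatorname{Cov}(W,\Lambda(x))=R(|x|)$ with $R\ge0$ nonincreasing. For every $q\ge1$, $(\mathrm C_q)$, $(\mathrm D_q)$ and $\sum_nR(2^n)<\infty$ are equivalent.

Thus Theorem 1 contains [DL, Theorem 2]. It shows that the mixing condition there can be deleted and that (1.1) is necessary.

Next consider the non-Gaussian models of [DL, Sections 8–11]. Let $d=1$ and let $X=\sum_jX_j$ be a finite or countable sum of independent stationary Lévy-driven Ornstein–Uhlenbeck processes with rates $\lambda_j>0$. Assume that the law of $X_j(0)$ is the $\delta_j$-th convolution power of the law of $X(0)$, where $\sum_j\delta_j=1$. Assume also that $0<\sigma^2=\operatorname{Var}X(0)<\infty$. Adjust the drift so that $Ee^{X(0)}=1$, and let $\Lambda=e^X$.

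**Theorem 4.** Suppose $\sum_j\delta_j\log^+\lambda_j<\infty$, as is the case for bounded rates. Let $q\ge1$ be real with $EW^q\log^+W<\infty$. Then $Z_n$ converges in $L^q$ if and only if
$$h_q<\log b\qquad\text{and}\qquad\sum_j\delta_j\log^+(1/\lambda_j)<\infty.$$
If $q=1$ and either condition fails, then $Z=0$ almost surely.

For instance, take one Ornstein–Uhlenbeck process with gamma marginal of shape $\beta$ and rate $\alpha>1$. The limit is non-degenerate exactly when
$$\beta\Big(\frac1{\alpha-1}+\log\Big(1-\frac1\alpha\Big)\Big)<\log b.$$
This removes the restriction $\alpha>2$, which is noted as a limitation in [DL, Section 12].

The scaling exponent needs no local hypothesis.

**Corollary 5.** If $Z_n$ converges in $L^q$ for some $q\ge1$, then for $0<p\le q$,
$$\lim_{t\downarrow0}\frac{\log EZ(tU)^p}{\log t}=dp-\log_bm_p.$$

For arbitrary fields a gap remains between $(\mathrm C_q)$ and $(\mathrm D_q)$. Section 8 shows that $(\mathrm C_q)$ cannot replace $(\mathrm D_q)$ in Theorem 1(a), and that neither hypothesis of Theorem 1(c) can be dropped.

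**Credit for methods.** Size-biasing goes back to [KP]; see also [WW]. Discarding points where the density grows too fast is familiar from Gaussian chaos [B]. Controlling one martingale step by how spread out the current measure is resembles the overlap method for directed polymers [CSY]. The coboundary argument in Section 5 is classical; compare [Ke].

**Conventions.** Constants $c,C>0$ may depend on $q,d,b$ and the law of $\Lambda$. Laws of integrals of a measurable field depend only on its finite-dimensional distributions. For a bounded monotone $F\ge0$, convergence of $\sum F(a^n)$, or of $\sum F(a^{-n})$, does not depend on $a>1$. We use these facts without comment.

Comparing the functions at $0$, $1$ and $\infty$ gives, for $y\ge0$,
$$\varphi_q(y)\asymp(y^{q/2}-1)^2\quad(q\ge1),\qquad\varphi_q(y)\asymp y^q-1-q(y-1)\quad(q>1),\tag{2.1}$$
with constants depending only on $q$. Hence, if $Y\ge0$ and $EY=1$,
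$$E\varphi_q(Y)\asymp EY^q-1\quad(q>1),\qquad E\varphi_1(Y)\asymp1-E\sqrt Y.\tag{2.2}$$
Jensen's inequality gives $EY_f^q\le m_q$ for $q\ge1$.

## 3. Proof of Theorem 1(a)

### The case q > 1

The following inequality replaces the expansion of moments into multiple integrals.

**Lemma 6.** Let $q>1$ and $m_q<\infty$. For every integrable $g\ge0$ and every $v>0$,
$$E\Big(\int g\Lambda\Big)^q\le\big(1+C\omega_q(v)\big)\Big(\int g\Big)^q+Cv^{q-1}\int g^q.$$

*Proof.* By homogeneity assume $\int g=1$. Put $\beta=\int(g-1/v)_+$. Then $\beta\le1$ and $\beta\le v^{q-1}\int g^q$.

Raise $\min(g,1/v)$ to the value $1/v$ on a ball of suitable radius. This gives a probability density $f\le1/v$ with $g\le f+(g-1/v)_+$. By Minkowski's inequality,
$$\Big\|\int g\Lambda\Big\|_q\le\|Y_f\|_q+\beta m_q^{1/q}.$$
Both terms on the right are at most $m_q^{1/q}$. The mean value theorem therefore gives
$$E\Big(\int g\Lambda\Big)^q\le EY_f^q+q2^{q-1}m_q\beta.$$
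Finally, $EY_f^q\le1+C\omega_q(v)$ by (2.2). ∎

Define
$$g_n(y)=b^{-dn}Q_n(b^{-n}y)\mathbf 1_{b^nU}(y).\tag{3.1}$$
This function is independent of $\Lambda_n$, and
$$\int g_n=Z_n,\qquad\int g_n\Lambda_n=Z_{n+1},\qquad E\int g_n^q=e^{-n(q-1)(H-h_q)}.$$
Apply Lemma 6 conditionally on $\Lambda_0,\dots,\Lambda_{n-1}$, with $v_n=e^{n(H-h_q)/2}$. We get
$$EZ_{n+1}^q\le\big(1+C\omega_q(v_n)\big)EZ_n^q+Cv_n^{1-q}.$$
Both $\omega_q(v_n)$ and $v_n^{1-q}$ are summable. So the martingale is bounded in $L^q$, and converges in $L^q$.

### The case q = 1

We prove uniform integrability. Fix $a\in(h_1,H)$. For $A\ge1$ put
$$Q_n^A(x)=Q_n(x)\mathbf 1\{Q_k(x)\le Ae^{ak}\text{ for all }k\le n\},\qquad Z_n^A=\int_UQ_n^A.$$
Let $(S_k)$ be a random walk whose steps have the law of $\log W$ under the probability measure $W\cdot P$. The steps are integrable with mean $h_1<a$. By the strong law,
$$\sup_nE(Z_n-Z_n^A)\le P\Big(\sup_k(S_k-ak)>\log A\Big)\longrightarrow0\qquad(A\to\infty).$$
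It thus suffices to show that $(Z_n^A)_n$ is uniformly integrable for each fixed $A$.

For $L>0$ consider the increasing function $\Phi_L(z)=z^2/(L+z)$. For $z,y\ge0$,
$$\Phi_L(zy)-\Phi_L(z)-\Phi_L'(z)z(y-1)=\frac{L^2z^2(y-1)^2}{(L+z)^2(L+zy)}\le z\varphi_1(y).\tag{3.2}$$
The inequality holds because $L^2z(1+y)\le(L+z)^2(L+zy)$.

Let $0\le g\le M$ with $0<z=\int g<\infty$. If $z\ge Mv$, then $g/z\le1/v$, so $E\varphi_1(Y_{g/z})\le\omega_1(v)$. If $z<Mv$, we use $E\varphi_1(Y_{g/z})\le E|Y_{g/z}-1|\le2$. Put $y=Y_{g/z}$ in (3.2) and take expectations. The linear term vanishes, and in both cases
$$E\Phi_L\Big(\int g\Lambda\Big)\le\Phi_L(z)+z\,\omega_1(v)+2Mv.\tag{3.3}$$
This also holds when $z=0$.

Define $g_n^A$ by (3.1) with $Q_n^A$ in place of $Q_n$. Then
$$g_n^A\le Ae^{-n(H-a)},\qquad \int g_n^A=Z_n^A,\qquad Z_{n+1}^A\le\int g_n^A\Lambda_n.$$
Apply (3.3) conditionally, with $v_n=e^{n(H-a)/2}$. Since $EZ_n^A\le1$,
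$$E\Phi_L(Z_{n+1}^A)\le E\Phi_L(Z_n^A)+\varepsilon_n,\qquad\varepsilon_n=\omega_1(v_n)+2A/v_n.$$
The $\varepsilon_n$ are summable and do not depend on $L$. For each $N$,
$$\sup_nE\Phi_L(Z_n^A)\le\max_{n\le N}E\Phi_L(Z_n^A)+\sum_{n\ge N}\varepsilon_n.$$
Letting $L\to\infty$ and then $N\to\infty$ shows that the left side tends to $0$ as $L\to\infty$. Since $z\mathbf 1_{\{z\ge L\}}\le2\Phi_L(z)$, uniform integrability follows. ∎

## 4. Proof of Theorem 1(b) and Corollary 5

### Small cubes

The field is automatically continuous in $L^1$:
$$E|\Lambda(y)-W|=E\int_U|\Lambda(x+y)-\Lambda(x)|\,dx\longrightarrow0\qquad(y\to0).\tag{4.1}$$
This follows from continuity of translation in $L^1_{\rm loc}$ and dominated convergence.

For a probability density $f$ on $U$, put
$$V_k(f)=\int_Uf(x)\prod_{j=1}^k\Lambda_j(b^{-j}x)\,dx.$$

**Lemma 7.** For every $p>0$, uniformly in $f$,
$$k^{-1}\log EV_k(f)^p\to\log m_p\in(-\infty,\infty].$$
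If $p>1$, $m_p<\infty$ and $(\mathrm L_p)$ holds, then $EV_k(f)^p\ge c\,m_p^k$ for all $k$ and $f$.

*Proof.* Write $V=V_k(f)$. The case $p=1$ is trivial. Jensen's inequality gives $EV^p\le m_p^k$ for $p>1$ and $EV^p\ge m_p^k$ for $p<1$. We prove the opposite bounds.

Let $p>1$, $T>0$ and $0<\varepsilon<1$. Put $W_T=\min(W,T)$. By (4.1) there is $J$ such that
$$E\big[W_T^{p-1}\Lambda(b^{-j}x)\big]\ge(1-\varepsilon)EW_T^p\qquad(j>J,\ x\in U).$$
For $k>J$ let $G=\prod_{j=J+1}^k\min(\Lambda_j(0),T)$. Hölder's inequality and independence give
$$EV^p\ge\frac{(E\,VG^{p-1})^p}{(EG^p)^{p-1}}\ge\big((1-\varepsilon)^pEW_T^p\big)^{k-J}.$$
Let $k\to\infty$, then $\varepsilon\to0$ and $T\to\infty$.

Under the additional hypotheses take $T=\infty$. By stationarity and (2.1),
$$m_p-E[W^{p-1}\Lambda(y)]=\tfrac1pE\big[\Lambda(y)^p-W^p-pW^{p-1}(\Lambda(y)-W)\big]\asymp E\big(\Lambda(y)^{p/2}-W^{p/2}\big)^2.\tag{4.2}$$
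So the factors $1-\varepsilon$ can be replaced by $1-\eta_j$, where $\sum\eta_j<\infty$ and $\eta_j\le1/2$ for $j>J$. This gives $EV^p\ge c\,m_p^k$. For $k\le J$ use $EV^p\ge1$.

Now let $p<1$. By (4.1) there is $J$ such that
$$E[(W+\varepsilon)^{p-1}\Lambda(b^{-j}x)]\le E(W+\varepsilon)^p\qquad(j>J,\ x\in U).$$
With $G=\prod_{j=J+1}^k(\Lambda_j(0)+\varepsilon)$, Hölder's inequality gives
$$EV^p\le(E\,VG^{p-1})^p(EG^p)^{1-p}\le\big(E(W+\varepsilon)^p\big)^{k-J}.$$
Let $k\to\infty$ and then $\varepsilon\to0$. ∎

Let $I$ be a translate of $b^{-k}U$. Stationarity and a change of variables give
$$Z_{k+n}(I)\overset{\rm law}=b^{-dk}Z_n'\,V_k(Q_n'/Z_n'),\tag{4.3}$$
where $(Q'_n,Z'_n)$ is an independent copy of $(Q_n,Z_n)$. The right side is read as $0$ when $Z_n'=0$.

### The inequality $h_q\le H$

Let $q>1$. The cube $U$ contains $\lfloor b^k\rfloor^d$ disjoint translates of $b^{-k}U$. By (4.3) with $n=0$,
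$$EZ_k^q\ge\lfloor b^k\rfloor^db^{-dkq}EV_k(\mathbf 1_U)^q.$$
If the left side is bounded, Lemma 7 gives $\log m_q\le(q-1)H$. In particular $m_q<\infty$.

Let $q=1$ and suppose $H<h_1\le\infty$. By monotone convergence, $(1-m_p)/(1-p)\to h_1$ as $p\uparrow1$. So $\log m_p\le m_p-1<-(1-p)H$ for some $p\in(0,1)$. Cover $U$ by $\lceil b^k\rceil^d$ cubes and use subadditivity of $z^p$:
$$EZ_k^p\le\lceil b^k\rceil^db^{-dkp}m_p^ke^{o(k)}\longrightarrow0.$$
Thus $Z=0$ almost surely.

### Necessity of $(\mathrm C_q)$

Let $e_n$ be the infimum of $E\varphi_q(Y_f)$ over probability densities $f$ on $b^nU$. Take such an $f$, let $\ell\ge b^{2n}$, and let $u$ be the uniform density on $\ell U$. Then
$$\|u-u*f\|_1\le2db^{-n}.$$
Also $Y_{u*f}=\int u(s)Y_{f(\cdot-s)}\,ds$ is an average of variables distributed as $Y_f$.

For $q>1$, the inequalities of Minkowski and Jensen give
$$EY_\ell^q\le EY_{u*f}^q+qm_q\|u-u*f\|_1\le EY_f^q+Cb^{-n}.$$
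For $q=1$, the function $\varphi_1(y)=y-3+4/(y+1)$ is convex and $3$-Lipschitz. In the same way we get $E\varphi_1(Y_\ell)\le E\varphi_1(Y_f)+Cb^{-n}$. In both cases, using (2.2),
$$c_q(\ell)\le C(e_n+b^{-n})\qquad(\ell\ge b^{2n}).$$
Take $\ell=2^k$ and $n=\lfloor k/(2\log_2b)\rfloor$. Each $n$ occurs a bounded number of times. Hence, if $(\mathrm C_q)$ fails, then $\sum e_n=\infty$.

On $\{Z_n>0\}$, the function $g_n/Z_n$ from (3.1) is a probability density on $b^nU$. So (2.2) gives
$$EZ_{n+1}^q\ge(1+ce_n)EZ_n^q\quad(q>1),\qquad E\sqrt{Z_{n+1}}\le(1-ce_n)E\sqrt{Z_n}\quad(q=1).$$
If $\sum e_n=\infty$, then $EZ_n^q\to\infty$ in the first case, and $Z=0$ almost surely in the second. This proves Theorem 1(b). ∎

### Proof of Corollary 5

By Theorem 1(b), $m_p<\infty$. Condition on $Q_n'$ in (4.3) and apply Lemma 7:
$$EZ_{k+n}(I)^p=b^{-dkp}m_p^ke^{o(k)}EZ_n^p,$$
with $o(k)$ uniform in $n$. Let $n\to\infty$. Since $0<EZ^p<\infty$,
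$$EZ(I)^p=b^{-dkp}m_p^ke^{o(k)}.\tag{4.4}$$
This is the assertion along $t=b^{-k}$. Monotonicity in $t$ completes the proof. ∎

## 5. The critical case: proof of Theorem 1(c)

Assume the hypotheses of (c), and suppose $h_q=H$. Then $W$ is not constant under $W\cdot P$, because the constant would have to be $e^{h_q}=b^d$.

### The case q > 1

Fix $p\in(1,q)$. Strict Jensen's inequality under $W\cdot P$ gives $h_p<h_q=H$. Let $\mathcal I_k$ be a family of $\lfloor b^k\rfloor^d$ disjoint translates of $b^{-k}U$ in $U$. By (4.4),
$$E\sum_{I\in\mathcal I_k}Z(I)^p\to0.$$
So $M_k=\max_{I\in\mathcal I_k}Z(I)$ tends to $0$ in probability. Since $\sum_IZ(I)^q\le M_k^{q-1}Z\le Z^q$, dominated convergence gives $E\sum_IZ(I)^q\to0$.

On the other hand, (4.3) and the last assertion of Lemma 7 give, as $n\to\infty$,
$$E\sum_{I\in\mathcal I_k}Z(I)^q\ge c\lfloor b^k\rfloor^db^{-dkq}m_q^k\ge c2^{-d}.$$
This is a contradiction.

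### The case q = 1

We show that $Z=0$ almost surely. Let $\Lambda_i^*$, $i\in\mathbb Z$, be independent fields, each with the law of $\Lambda$ under $W\cdot P$. Let $\tau$ be the shift of this sequence, which is ergodic. Put
$$\xi_i=\log\Lambda_i^*(0)-H,\qquad S_n=\xi_0+\dots+\xi_{n-1}.$$
The $\xi_i$ are integrable, centred and not constant. Define
$$R_{n,k}=\int_U\prod_{j=1}^k\frac{\Lambda^*_{n-j}(b^{-j}u)}{\Lambda^*_{n-j}(0)}\,du,\qquad R_n=\inf_{k\ge0}R_{n,k}=R_0\circ\tau^n.$$

*Step 1: $P(R_0>0)>0$.* We have $E[\Lambda_0^*(y)/\Lambda_0^*(0)]=E[\Lambda(y);W>0]\le1$. So $(R_{0,k})_k$ is a nonnegative supermartingale. By Jensen's inequality,
$$E\sqrt{R_{0,k}}\ge\int_U\prod_{j=1}^kE\sqrt{W\Lambda(b^{-j}u)}\,du.$$
Here $E\sqrt{W\Lambda(y)}=1-\frac12E(\sqrt{\Lambda(y)}-\sqrt W)^2$. By $(\mathrm L_1)$, the product is at least $1/2$ for all $k$ when $u$ is near $0$.

Since $\sqrt{R_{0,k}}$ is bounded in $L^2$, its limit has positive expectation. A nonnegative supermartingale stays at $0$ once it reaches $0$. Hence $R_0>0$ almost surely on the event that the limit is positive.

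*Step 2: $M:=\sup_{n\ge0}(S_n+\log R_n)$ is almost surely $+\infty$.* By Step 1 and ergodicity, $M>-\infty$ almost surely. Also
$$M=\max(\log R_0,\ \xi_0+M\circ\tau),$$
so the event $\{M=\infty\}$ is invariant. Suppose it is null. Then $\eta=M-M\circ\tau-\xi_0\ge0$, and
$$\frac1n\sum_{i<n}\eta\circ\tau^i=\frac{M-M\circ\tau^n-S_n}{n}\longrightarrow0$$
in probability. The ergodic theorem forces $\eta=0$. Therefore the sequence $S_n=M-M\circ\tau^n$ is tight.

This is impossible. Since $\xi_0$ is not constant, there are arbitrarily small $t$ with $|Ee^{it\xi_0}|<1$. For these $t$ we have $Ee^{itS_n}\to0$, which contradicts tightness.

*Step 3.* For $x\in U$ put
$$Z_n^x=\int_{U-x}\prod_{i=0}^{n-1}\Lambda_i^*(b^iy)\,dy.$$
For large $n$ we have $b^{-n}U\subset U-x$, so $Z_n^x\ge e^{S_n}R_{n,n}\ge e^{S_n}R_n$. By Step 2, $\sup_nZ_n^x=\infty$ almost surely.

By stationarity, $(Z_n)_{n\le N}$ under $Q_N(x)\cdot P$ has the law of $(Z_n^x)_{n\le N}$. So for every $L>0$,
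$$E\Big[Z_N;\ \max_{n\le N}Z_n\le L\Big]=\int_UP\Big(\max_{n\le N}Z_n^x\le L\Big)dx\longrightarrow0.$$
Fatou's lemma gives $E[Z;\sup_nZ_n\le L]=0$. Since $\sup_nZ_n<\infty$ almost surely, $Z=0$ almost surely. ∎

## 6. Proofs of Theorems 2 and 3

Let $v\ge1$ and $f\le1/v$, and write $Y=Y_f$. Pairs $(x,y)$ with $|x-y|<r$ have $f\otimes f$-mass at most $(2r)^d/v$. Taking $r=v^{1/(2d)}$ gives
$$\operatorname{Var}\int fF(\Lambda)\le K_F(v^{1/(2d)})+2^dv^{-1/2}\operatorname{Var}F(W).\tag{6.1}$$
Also, $EW^q\log^+W<\infty$ implies, by Fubini's theorem,
$$\sum_nE[W^q;W>2^{\varepsilon n}]<\infty\qquad\text{for every }\varepsilon>0.\tag{6.2}$$

### Proof of Theorem 2

*Case 1.* If $q\le2$ or $W$ is bounded, then $\varphi_q(Y)\le C(Y-1)^2$. Apply (6.1).

*Case 2.* Let $Y'=\int f\Lambda^{q/2}$. Then $Y'\ge Y^{q/2}$ and $EY'=m_{q/2}\ge1$. If $Y^{q/2}\le2m_{q/2}$, then $\varphi_q(Y)\le C(Y-1)^2$. Otherwise
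$$\varphi_q(Y)\le2^qY^q\le2^qY'^2\le2^{q+2}(Y'-m_{q/2})^2.$$
So $E\varphi_q(Y)\le C(\operatorname{Var}Y+\operatorname{Var}Y')$. Apply (6.1) to both terms.

*Case 3.* Let $T\ge1$. Considering $y\le2T$ and $y>2T$ separately gives
$$\varphi_q(y)\le(3T)^{q-2}(y-1)^2+4^q(y-T)_+^q.$$
By Jensen's inequality, $E(Y-T)_+^q\le E[W^q;W>T]$. By (6.1), $\operatorname{Var}Y\le Cv^{-\gamma}$ for some $\gamma>0$. Take $T=v^\varepsilon$ with $\varepsilon$ small, and use (6.2).

*Case 4.* For $T\ge1$ let $\psi_T(w)=(w-T)_++(w-T)_+^q$. We claim that
$$E\varphi_q(Y)\le CT^q\operatorname{Var}\int f\min(\Lambda,T)+CE\psi_T(W),\tag{6.3}$$
with $C$ depending only on $q$.

Write $Y-1=A+B$, where $A$ and $B$ are the centred versions of $\int f\min(\Lambda,T)$ and $\int f(\Lambda-T)_+$. Let $\theta(s)=s^2$ for $0\le s\le1$ and $\theta(s)=s^q$ for $s>1$. This function is increasing and satisfies $\theta(2s)\le C\theta(s)$. Hence
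$$\varphi_q(Y)\le C\theta(|Y-1|)\le C\theta(|A|)+C\theta(|B|).$$
Since $|A|\le T$, we have $\theta(|A|)\le T^qA^2$. Moreover $\theta(|B|)\le|B|+|B|^q$, and $E|B|^s\le2^sE(W-T)_+^s$ for $s\ge1$. This proves (6.3).

By (6.1), the first term of (6.3) is at most $CT^{q+\beta+2}v^{-\gamma}$ for some $\gamma>0$. The second is at most $CE[W^q;W>T]$. Conclude as in Case 3. ∎

### Proof of Theorem 3

(a) Put $\bar\rho(r)=\rho(r,\dots,r)$, and expand $Y_f^q$ as a $q$-fold integral. If all gaps between the $q$ points are at least $r$, the mixed moment is at most $\bar\rho(r)$. The other configurations have mass at most $q^2r/v$. Therefore
$$1\le EY_f^q\le\bar\rho(r)+q^2m_qr/v.$$
Letting $v\to\infty$ shows $\bar\rho\ge1$. Taking $r=\sqrt v$ shows that (1.1) implies $(\mathrm D_q)$.

All gaps between points of $[0,\ell)$ are at most $\ell$, so $EY_\ell^q\ge\bar\rho(\ell)$. Thus $(\mathrm C_q)$ implies (1.1).

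(b) Summability of $R(2^n)$ implies $(\mathrm D_q)$ by Theorem 2(1). Conversely, boundedness of $W$ gives $c_q(\ell)\ge c\operatorname{Var}Y_\ell\ge cR(\sqrt d\,\ell)$. ∎

## 7. Proof of Theorem 4

For a set $J$ of indices, let $X_J=\sum_{j\in J}X_j$, $\Lambda_J=e^{X_J}$ and $\delta_J=\sum_{j\in J}\delta_j$. Then $\Lambda=\Lambda_J\Lambda_{J^c}$ is a product of independent stationary processes of mean one, and $E\Lambda_J(0)^s=m_s^{\delta_J}$. Put
$$\pi(s)=\sum_{j:\lambda_j\le s}\delta_j.$$
The condition $\sum_j\delta_j\log^+(1/\lambda_j)<\infty$ is equivalent to
$$\sum_n\pi(2^{-n})<\infty.\tag{7.1}$$
Since $W>0$ and $EW=1$, the variable $W$ is not $\{0,b\}$-valued. By Theorem 1, it suffices to prove $(\mathrm L_q)$ and the implications $(\mathrm C_q)\Rightarrow(7.1)\Rightarrow(\mathrm D_q)$.

We use the Ornstein–Uhlenbeck representation
$$X_j(t)=e^{-\lambda_jt}X_j(0)+\zeta_j(t),\qquad t\ge0,$$
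in which the family $(\zeta_j(t))_j$ is independent of $(X_j(0))_j$.

*Step 1: $(\mathrm L_q)$ holds.* The convex function $\kappa(s)=\log m_s$ is Lipschitz on $[0,q]$, because $E|X(0)|$ and $EW^q\log^+W$ are finite. With $a=q/2$ and $u=e^{-\lambda_jt}$, the representation gives
$$\log Ee^{a(X_j(0)+X_j(t))}=\delta_j\big[\kappa(a+au)+\kappa(a)-\kappa(au)\big]\ge\delta_j\big[\kappa(q)-C(1-u)\big].$$
Sum over $j\in J$ and expand the square. Uniformly in $J$, we obtain
$$E\big(\Lambda_J(t)^{q/2}-\Lambda_J(0)^{q/2}\big)^2\le C\sum_{j\in J}\delta_j\min(1,\lambda_jt).\tag{7.2}$$
For infinite $J$ this follows from the finite case by Fatou's lemma. Now take all indices and use $\sum_n\min(1,\lambda2^{-n})\le C(1+\log^+\lambda)$. This gives $(\mathrm L_q)$.

*Step 2: $(\mathrm C_q)$ implies (7.1).* Since $\varphi_1\le\varphi_q$, condition $(\mathrm C_1)$ holds. Take $J=\{j:\lambda_j\le\ell^{-2}\}$. Inequality (7.2) also holds with $q=1$. With the Cauchy–Schwarz inequality it gives
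$$E|\Lambda_J(t)-\Lambda_J(0)|\le C\ell^{-1/2}\qquad(0\le t\le\ell).$$
Jensen's inequality, applied conditionally on $\Lambda_J$, now yields
$$E\sqrt{Y_\ell}\le E\Big(\frac1\ell\int_0^\ell\Lambda_J\Big)^{1/2}\le m_{1/2}^{\pi(\ell^{-2})}+C\ell^{-1/4}.$$
As $W$ is not constant, $m_{1/2}<1$. By (2.2), $\pi(\ell^{-2})\le C(c_1(\ell)+\ell^{-1/4})$. Summing over $\ell=2^n$ proves (7.1).

*Step 3: (7.1) implies $(\mathrm D_q)$.* Let $f\le1/v$. Take $J=\{j:\lambda_j>v^{-1/2}\}$ and put $Y'=\int f\Lambda_J$. Condition on $\Lambda_J$ and apply Jensen's inequality for the probability density $f\Lambda_J/Y'$:
$$EY_f^q\le m_q^{\pi(v^{-1/2})}EY'^q,\qquad E\sqrt{Y_f}\ge m_{1/2}^{\pi(v^{-1/2})}E\sqrt{Y'}.$$
Use the first inequality if $q>1$ and the second if $q=1$. By (2.2),
$$E\varphi_q(Y_f)\le C\pi(v^{-1/2})+CE\varphi_q(Y').\tag{7.3}$$

For $T\ge1$, the function $F(x)=\min(e^x,T)$ is bounded by $T$ and is $T$-Lipschitz. Write $X_J(t)=D+\zeta$, where $D=\sum_{j\in J}e^{-\lambda_jt}X_j(0)$ and $\zeta$ is independent of $(X_j(0))_j$. The standard deviation of $D$ is at most $\sigma e^{-t/\sqrt v}$. Hence
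$$\operatorname{Cov}\big(F(X_J(0)),F(X_J(t))\big)=\operatorname{Cov}\big(F(X_J(0)),\,F(D+\zeta)-F(ED+\zeta)\big)\le\sigma T^2e^{-t/\sqrt v}.$$
Integrating against $f\otimes f$ gives
$$\operatorname{Var}\int f\min(\Lambda_J,T)\le2\sigma T^2v^{-1/2}.$$
Since $\psi_T$ is convex and $\Lambda_J(0)=E[W\mid\Lambda_J]$, we have $E\psi_T(\Lambda_J(0))\le E\psi_T(W)$. Apply (6.3) to $\Lambda_J$ and combine with (7.3):
$$\omega_q(v)\le C\pi(v^{-1/2})+CT^{q+2}v^{-1/2}+CE[W^q;W>T].$$
Take $T=v^{1/(4q+8)}$. By (7.1) and (6.2), all three terms are summable along $v=2^n$. ∎

## 8. The hypotheses of Theorem 1 are needed

All three examples have $d=1$.

**Example 1: $(\mathrm C_q)$ cannot replace $(\mathrm D_q)$.** Choose $0<\varepsilon<1/2$ with $1+\varepsilon^2<b$. With independent uniform phases $\Theta_1,\Theta_2$, let
$$\Lambda(x)=1+\varepsilon\cos(x+\Theta_1)+\varepsilon\cos(bx+\Theta_2).$$
Then $h_2<H$. Also $|Y_\ell-1|\le C/\ell$, so $(\mathrm C_2)$ holds. The covariance is $R(u)=\frac{\varepsilon^2}2(\cos u+\cos bu)$, and
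$$EZ_{2k}^2=\int_{-1}^1(1-|u|)\prod_{i=0}^{2k-1}\big(1+R(b^iu)\big)\,du.$$
The product is a combination of cosines with nonnegative coefficients. Each cosine has nonnegative integral against $1-|u|$. The product of two consecutive factors has constant term at least $1+\varepsilon^4/8$. Thus $EZ_{2k}^2\ge(1+\varepsilon^4/8)^k\to\infty$.

**Example 2: without $(\mathrm L_q)$, convergence can hold at the threshold.** Let $X$ be a centred stationary Gaussian process with covariance $r(u)\log b$, where
$$r(u)=\sum_{j\ge1}\big(j^{-1/2}-(j+1)^{-1/2}\big)(1-b^j|u|)_+.$$
This function is continuous and positive definite, with $r(0)=1$. For $\Lambda=b^{-1/2}e^X$ we have $m_2=b$, so $h_2=H$.

For integers $l\ge1$ and $|u|\ge b^{-l}$, we have $r(u)\le1-l^{-1/2}$. So $\sum_{i\ge0}r(b^iu)\le k-\sqrt k$ when $b^{-k}\le u<b^{1-k}$. Therefore
$$\sup_nEZ_n^2\le2\sum_{k\ge1}b^{1-k}b^{k-\sqrt k}<\infty.$$

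**Example 3: the two-valued exception occurs.** Let $b=2$ and $\Lambda(x)=2\cdot\mathbf 1\{(x+\Theta)\bmod1<1/2\}$, with $\Theta$ uniform on $[0,1)$. For every $q\ge1$, $h_q=H$ and $(\mathrm L_q)$ holds.

Since $\Lambda(x)+\Lambda(x+1/2)=2$, we have $\int_0^1\Lambda(x)G(2x)\,dx=\int_0^1G$ for every bounded measurable $1$-periodic $G$. By induction, $Z_n=1$ for all $n$.
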